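# LEARNING VC CLASSES IN BOUNDED SPACE

Claude

*Autonomous unpublished manuscript*

We study learning algorithms that see each training example once and can keep only a few of them. We show that, for any fixed $\gamma>0$, every class of VC dimension $d$ can be learned to error $\epsilon$ from $O(d/\epsilon+\epsilon^{-1-\gamma})$ examples by an algorithm that never holds more than $O(d^4)$ of them, however small $\epsilon$ is. Earlier algorithms for general classes needed either storage that grows with $1/\epsilon$ or a sample size whose exponent grows with $d$. We also give one-pass algorithms that read the optimal number $O(d/\epsilon)$ of examples. On a domain of $N$ points, their memory is, apart from counters and a power of $\log\log(N/\epsilon)$, just the $d\log N$ bits needed to write down $d$ examples.

**1. Introduction.** Consider a learner that receives a stream of independent examples labeled by an unknown member of a class $\mathcal H$ of VC dimension $d$. In the worst case, the number of examples needed to reach error $\epsilon$ is of order $d/\epsilon$ [6, 11]. The general algorithms that attain this bound [1, 11] assume that a sample of this size is held in memory. For simple classes this is plainly unnecessary. To learn a rectangle in the plane it is enough to keep the four extreme positive examples seen so far. Higher accuracy calls for a longer stream, but for no more storage.

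The *space-bounded learning* problem, studied by Haussler [13] and Floyd [8], asks how far this phenomenon extends. Can every class of finite VC dimension be learned from polynomially many examples while storing a number of them that does not depend on $\epsilon$?

Two general methods are known, and each meets one of the two requirements. The first is boosting by filtering, due to Schapire [18] and Freund [10]. Freund's algorithm reads $d/\epsilon$ examples, up to logarithmic factors. However, it combines on the order of $\log(1/\epsilon)$ classifiers, and so its storage grows like $d\log(1/\epsilon)$.

The second is the trial-and-error method of Ameur, Fischer, Höffgen and Meyer auf der Heide [2]. It applies to any class that has a sample compression scheme [9, 14] of some size $k$. It draws $k$ examples, tests the classifier they encode, and tries again. Its storage is independent of $\epsilon$, but its sample size is $\epsilon^{-O(k)}$. Moran and Yehudayoff [15] proved that every VC class has a scheme with $k=2^{O(d)}$. Cai et al. [4] recently obtained $k=O(d^2\log^2 d)$, and subsequent preprints of Y. Huang, of W. Huang and Lu, and of Li give $k=O(d^2)$; see [12, 20]. These results make the storage polynomial in $d$, but leave $d$ in the exponent of the sample size.

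In this paper we answer the question positively, with a sample size almost linear in $1/\epsilon$. Our algorithm predicts with an average of classifiers, each trained on examples weighted exponentially by the mistakes of its predecessors. We run trial and error only down to error $\epsilon^{c/k}$, for a small constant $c$, where it is still cheap. With correspondingly steep weights, an average of $O(k)$ such classifiers has error $\epsilon$.

We then ask how much memory is needed at exactly the optimal sample size. Nesting the same procedure gives a one-pass learner that reads $O(d/\epsilon)$ examples. On a finite domain, we further show that the average can be rounded as it is built, so that the individual classifiers need not be remembered. This replaces the factor $\log(1/\epsilon)$ in the memory of boosting by a power of a double logarithm.

Several ingredients come from earlier work. Giving up on examples that have collected too many mistakes is the idea behind Freund's boost-by-majority algorithm [10]. The three-way vote of Lemma 3 follows Schapire [18] and Simon [19]. The rounding schedule is the merging scheme of Munro and Paterson [16], and the covering bound it needs is due to Rudelson and Vershynin [17].

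Section 2 describes the model and the voting procedure, and Section 3 states our results and analyzes the procedure. Section 4 treats the optimal sample size, Section 5 storage independent of $\epsilon$, and Section 6 finite domains. Sections 7 and 8 discuss the limits of these results.

**2. The algorithm.** Let $\mathcal H$ be a class of functions from $X$ to $\{-1,+1\}$ with VC dimension $d\ge1$. To avoid questions of measurability we take $X$ to be countable. Examples $z=(x,y)$ are drawn independently from an unknown distribution $D$ under which $y=h^*(x)$ for some $h^*\in\mathcal H$. For a classifier $f$ we write
$$M(f)=\{(x,y):f(x)\ne y\},\qquad \varepsilon(f)=D(M(f)).$$
For a set $G$ of examples, $\mathcal H_G$ denotes the members of $\mathcal H$ consistent with $G$. We fix a rule that selects one member of each nonempty $\mathcal H_G$. Logarithms are to base 2.

The memory of a learner consists of *registers* and *bits*. A register is either empty or holds one example from the stream. When an example arrives, the learner decides which examples to keep and how to set the bits. The decision is an arbitrary randomized function of the memory and the new example. The output classifier is a function of the final memory. We say that $\mathcal H$ is *learned to accuracy* $\epsilon$ if the output satisfies $\mathrm E[\varepsilon(f)]\le\epsilon$ for every such $D$. Throughout, $0<\epsilon\le1/4$.

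A *compression scheme of size* $k\geq1$ is a map $\rho$ with the following property. Every finite set of examples consistent with a member of $\mathcal H$ has a subset $G$ with $|G|\le k$, and a string $u\in\{0,1\}^k$, such that the classifier $\rho(G,u)$ is consistent with the whole set.

All of our learners are built from one procedure, which we call *Vote*. It is given a set $R$ of examples whose membership can be decided from memory, numbers $0<\sigma<1$ and $0<\eta\le2^{-8}$, positive integers $n$ and $m$, and a *base procedure*. The base procedure is fed $n$ examples and returns a classifier. It may use coins and additional fresh examples from $D$, and it must satisfy the following condition:

(B) For every distribution $Q$ on examples labeled by $h^*$, if the $n$ examples are drawn independently from $Q$, then the returned classifier $h$ satisfies $\mathrm E[Q(M(h))]\le\eta$.

Vote runs for
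$$T=\left\lceil\frac{8\log(1/\sigma)}{\log(1/\eta)}\right\rceil$$
rounds and maintains a score $F_t:X\to\mathbb R$, starting from $F_0=0$. It uses fixed *rounding allowances* $0=\Delta_0\le\Delta_1\le\dots\le\Delta_T\le T/2$. The weight of an example after round $t$ is $w_t=v_t\,\mathbf 1[v_t<1]$, where
$$v_t(x,y)=\sigma\,\mathbf 1_R(x,y)\,2^{-t}\,\eta^{-(t-yF_t(x)-\Delta_t)/2}.$$

In round $t$, Vote reads $m$ examples and accepts each example $z$ with probability $w_{t-1}(z)$. The first $n$ accepted examples are fed, as they arrive, to the base procedure, which returns $h_t$. If fewer than $n$ are accepted, $h_t$ is a *fallback* classifier, which we specify in each application. The new score is any function satisfying
$$\|F_t-F_{t-1}-h_t\|_\infty\le\Delta_t-\Delta_{t-1}.\tag{1}$$
The output is $f=\operatorname{sign}(F_T)$, with $\operatorname{sign}(0)=+1$.

We call the procedure *exact* if all $\Delta_t$ are zero. In that case $F_t=h_1+\dots+h_t$, and we store it by storing its terms. Rounding is used only in Section 6.

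**3. Analysis of the algorithm.** We will prove three theorems. The first gives storage that does not depend on the accuracy.

THEOREM 1. *Fix $0<\gamma\le1$. If $\mathcal H$ has a compression scheme of size $k$, then it can be learned to accuracy $\epsilon$ from*
$$O(d/\epsilon+\epsilon^{-1-\gamma})$$
*examples, using $O(k^2+dk\log 2k)$ registers and $O(k^2+\log(d/\epsilon))$ bits. The constants depend only on $\gamma$.*

With the scheme of [4], every class therefore needs only $O(d^4\log^4 2d)$ registers. With the quadratic schemes cited above it needs $O(d^4)$.

The other two theorems concern the optimal sample size. Their constants are absolute.

THEOREM 2. *Every class $\mathcal H$ can be learned to accuracy $\epsilon$ from $O(d/\epsilon)$ examples, using $O(d\log(1/\epsilon)\log\log(1/\epsilon))$ registers and $O(\log(d/\epsilon))$ bits.*

THEOREM 3. *Let $|X|=N\ge2$ and $\lambda=\log\log(4N/\epsilon)$. Then $\mathcal H$ can be learned to accuracy $\epsilon$ from $O(d/\epsilon)$ examples, using no registers and*
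$$O(\lambda^7d\log N+\log(1/\epsilon))$$
*bits.*

All three rest on the following bound.

LEMMA 1. *Under condition* (B), *and for any choice of fallbacks, the output of Vote satisfies*
$$\mathrm E[D(R\cap M(f))]\le\sigma D(R)+\frac{nT}{2\eta m}.$$

PROOF. Condition on the first $t-1$ rounds and put $W=\int w_{t-1}\,dD$. The number $B$ of examples accepted in round $t$ is binomial with parameters $m$ and $W$. We have
$$W\Pr[B<n]=\sum_{i<n}\frac{i+1}{m+1}\binom{m+1}{i+1}W^{i+1}(1-W)^{m-i}\le\frac nm,$$
where the sum is restricted to $0\le i\le m$.

If $W>0$, then given the positions of the accepted examples, these examples are independent with law $w_{t-1}D/W$. Applying (B) when $B\ge n$, and the trivial bound $W$ otherwise, gives
$$\mathrm E\left[\int_{M(h_t)}w_{t-1}\,dD\right]\le\eta W+\frac nm.\tag{2}$$
This also holds when $W=0$.

By (1), the quantity $(t-yF_t(x)-\Delta_t)/2$ increases in round $t$ by at most $\mathbf 1[h_t(x)\ne y]$. Thus $v_t\le v_{t-1}/2$ outside $M(h_t)$, and $v_t\le v_{t-1}/(2\eta)$ on $M(h_t)$. Consequently,
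$$\min(1,v_t)\le\mathbf 1[v_{t-1}\ge1]+\frac12w_{t-1}+\frac1{2\eta}w_{t-1}\mathbf 1_{M(h_t)}.$$
Let $\Phi_t=\int\min(1,v_t)\,dD$. Integrating and using (2), we find that the conditional expectation of $\Phi_t$ is at most
$$D(v_{t-1}\ge1)+W+\frac n{2\eta m}=\Phi_{t-1}+\frac n{2\eta m}.$$
Since $\Phi_0=\sigma D(R)$, it follows that $\mathrm E[\Phi_T]\le\sigma D(R)+nT/(2\eta m)$.

Finally, on $R\cap M(f)$ we have $yF_T(x)\le0$. Since $\Delta_T\le T/2$ and $16\eta\le\eta^{1/2}$, on this set
$$v_T\ge\sigma(16\eta)^{-T/4}\ge\sigma\eta^{-T/8}\ge1.$$
Hence $D(R\cap M(f))\le\Phi_T$. □

We will also need to know that a vote inherits the accuracy of the subclass it is drawn from. Call $f$ a *$c$-vote of* $V\subseteq\mathcal H$ if there is a finitely supported probability measure $\mu$ on $V$ with $\mu\{h:h(x)=f(x)\}\ge1/c$ for every $x$. In that case
$$\mathbf 1[f(x)\ne y]\le c\,\mu\{h:h(x)\ne y\}.\tag{3}$$
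A majority of $c$-votes of $V$ is a $2c$-vote of $V$, as one sees by averaging their measures. The error of a majority is at most twice the average error of its members.

LEMMA 2. (i) *If every $h_t$ belongs to $V$, the output of Vote is a $4$-vote of $V$.*

(ii) *There is an $n_0=O(d)$ with the following property. Any base procedure that, when fed a sample $G$ of $n_0$ examples, returns a $4$-vote of $\mathcal H_G$ satisfies* (B) *with $\eta=2^{-8}$.*

PROOF. By (1), $f(x)\sum_th_t(x)\ge-\Delta_T\ge-T/2$. So at least a quarter of the $h_t$ agree with $f$ at $x$, which proves (i).

By the uniform bound for consistent hypotheses [3], there is an $n_0=O(d)$ such that, for every $Q$ labeled by $h^*$,
$$\mathrm E_{G\sim Q^{n_0}}\left[\sup_{h\in\mathcal H_G}Q(M(h))\right]\le2^{-10}.$$
Part (ii) follows from this and (3). □

**4. The optimal sample size.** Used directly, Lemma 1 loses a factor $\log^2(1/\epsilon)$ in the sample size. We remove this factor in two steps. Each step makes a classifier especially accurate where earlier classifiers erred, and then applies the following lemma.

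LEMMA 3. *Suppose that, for every set $R$, a procedure $P(R)$ reading fresh examples returns a classifier $f$ with*
$$\mathrm E[\varepsilon(f)]\le\xi,\qquad\mathrm E[D(R\cap M(f))]\le aD(R)+b,$$
*where $a,b\ge0$. Let $f_1=P(\varnothing)$, $f_2=P(M(f_1))$ and $f_3=P(M(f_1)\cup M(f_2))$. Then the majority of $f_1,f_2,f_3$ has expected error at most $3a\xi+2b$.*

PROOF. The majority errs only on $M(f_1)\cap M(f_2)$ or on $(M(f_1)\cup M(f_2))\cap M(f_3)$. The expected measures of these sets are at most $a\xi+b$ and $2a\xi+b$. □

The second step also uses a theorem of Aden-Ali, Høgsgaard, Larsen and Zhivotovskiy [1].

THEOREM 4 ([1]). *There is an absolute constant $C$ such that the following holds. Let $Q$ be a distribution labeled by a member of $\mathcal H$. Apply any fixed rule that maps a sample $G$ to a member of $\mathcal H_G$ to three independent samples of size $q\ge1$ from $Q$. Then the majority of the three results has expected error at most $Cd/q$ under $Q$.*

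If the rule errs at $z$ with probability $p(z)$, then the majority errs there with probability $3p(z)^2-2p(z)^3\ge p(z)^2$. Hence
$$\int p(z)^2\,dQ(z)\le Cd/q.\tag{4}$$
By conditioning on the random seed and applying Jensen's inequality, we see that (4) holds for randomized rules as well.

PROOF OF THEOREM 2. It suffices to obtain expected error $O(\epsilon)$ for $\epsilon\le2^{-16}$ and then rescale $\epsilon$. Put
$$L=\log(1/\epsilon),\qquad\ell=\lceil3\log L\rceil,\qquad\zeta=\epsilon L^3\le1/16.$$
We construct three learners in turn. The first two take a stored set $G$ of examples as an argument. Note that $\mathcal H_G$ always contains $h^*$.

*The learner $A_1(G)$.* Run Vote with $R$ the set of all examples and with
$$\sigma=\zeta/2,\qquad\eta=2^{-8},\qquad n=n_0,\qquad m=\lceil2^8n_0T/\zeta\rceil.$$
Here $T=O(L)$. The base procedure stores the sample $G'$ that it is fed and returns the selected member of $\mathcal H_{G\cup G'}$. The fallback is the selected member of $\mathcal H_G$.

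By Lemmas 1 and 2, the output is a $4$-vote of $\mathcal H_G$ with expected error at most $\zeta$. The number of examples read is
$$mT=O(dL^2/\zeta)=O\big(d/(\epsilon L)\big).$$

*The learner $A_2(G)$.* For a set $R$, define $P_1(R)$ to be the exact Vote on $R$ with
$$\sigma=L^{-3},\qquad\eta=2^{-8},\qquad n=n_0,\qquad m=\lceil d/(\epsilon\ell)\rceil.$$
It has $\ell$ rounds. Its base procedure stores the sample $G'$ that it is fed. Once the $m$ examples of the round have been read, it runs $A_1(G\cup G')$ on fresh, unfiltered examples and returns the result. The fallback is a fresh run of $A_1(G)$. Condition (B) holds by Lemma 2(ii).

Each $h_t$ has expected error at most $\zeta$ under $D$, whatever happened before the call that produced it. So the output of $P_1(R)$ has expected error at most $2\zeta$. By Lemma 1, $P_1$ satisfies the hypothesis of Lemma 3 with
$$\xi=2\zeta,\qquad a=L^{-3},\qquad b=2^7n_0\ell/m=O(\epsilon\ell^2).$$
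Let $A_2(G)$ be the resulting three-way majority. It is a $16$-vote of $\mathcal H_G$, and its expected error is at most some $\zeta_2=O(\epsilon\ell^2)$, uniformly in $G$. It reads
$$3m\ell+3\ell\cdot O\big(d/(\epsilon L)\big)=O(d/\epsilon)$$
examples.

*The final learner.* For a set $R$, define $P_2(R)$ as follows. Read $m=\lceil d/\epsilon\rceil$ examples and store those that lie in $R$, up to a limit of $d\ell^2$. If $S$ examples are stored, use them in order of arrival to form three disjoint samples $G_1,G_2,G_3$ of size $q=\lfloor S/3\rfloor$. Return the majority $f$ of fresh runs of $A_2(G_1)$, $A_2(G_2)$ and $A_2(G_3)$. Its expected error is at most $2\zeta_2$.

To bound its error on $R$, assume $D(R)>0$ and let $Q=D(\cdot\mid R)$. Given $S$, the three samples are independent with law $Q^q$. Consider the randomized rule that runs $A_2(G)$ and then draws a member of $\mathcal H_G$ from a measure witnessing that the result is a $16$-vote. Let $p(z)$ be the probability that this rule errs at $z$ when $G\sim Q^q$.

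By (3), each of the three runs errs at $z$ with probability at most $16p(z)$. The runs are independent, so their majority errs there with probability at most $3\cdot16^2p(z)^2$. By (4),
$$\mathrm E[Q(M(f))\mid S]\le\frac{C'd}{S+1}$$
for an absolute constant $C'\ge3$. This bound also holds trivially when $q=0$.

Now $S=\min(d\ell^2,B)$, where $B$ is binomial with parameters $m$ and $D(R)$, and
$$\mathrm E\left[\frac1{B+1}\right]\le\frac1{(m+1)D(R)}.$$
Therefore
$$\mathrm E[D(R\cap M(f))]\le C'\left(\frac{D(R)}{\ell^2}+\epsilon\right).$$
Lemma 3, applied to $P_2$, gives a learner with expected error at most $6C'\zeta_2/\ell^2+2C'\epsilon=O(\epsilon)$. It makes nine calls to $A_2$, and so reads $O(d/\epsilon)$ examples.

It remains to count memory. At any time the learner holds:

- the outputs or working states of $O(\ell)$ calls to $A_1$;
- the sets passed to those calls, which contain $O(d\ell^2)$ examples altogether;
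- a constant number of counters, each of $O(\log(d/\epsilon))$ bits.

Every set $R$ that is used is determined by stored classifiers. If $A_1$ uses the exact Vote, each call occupies $O(dL)$ further registers. The total is $O(dL\ell+d\ell^2)=O(dL\ell)$ registers. □

**5. Storage independent of the accuracy.** We now use a base procedure whose error $\eta$ is a small power of $\epsilon$. The following lemma is a quantitative form of the trial-and-error method [2].

LEMMA 4. *Suppose that $\mathcal H$ has a compression scheme of size $k$, and let $\eta=2^{-j}$ for an integer $j\ge8$. Then there is a base procedure satisfying* (B) *with $n=\eta^{-9k}$. It uses $2k$ registers and $O(kj)$ bits, and its output is described by at most $k$ examples and $k$ bits.*

PROOF. A *candidate* is formed by drawing $z_1,\dots,z_k$ from $Q$, a uniform subset $U\subseteq\{1,\dots,k\}$ and a uniform string $u\in\{0,1\}^k$. Its classifier is $\rho(\{z_i:i\in U\},u)$. Call the candidate *good* if its error under $Q$ is at most $\eta/4$, and let $p$ be the probability of this event.

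To bound $p$, consider a sample of size $r=k+k\eta^{-2}$ from $Q$. Choosing $k$ of its positions, together with $U$ and $u$, gives
$$4^k\binom rk\le\big(4e(1+\eta^{-2})\big)^k\le\eta^{-3k}$$
candidates. By the compression property, at least one is consistent with the whole sample. A candidate that is not good is consistent with the other $r-k$ examples with probability at most $e^{-k/(4\eta)}$. Summing over all choices, we obtain
$$1\le\eta^{-3k}\big(p+e^{-k/(4\eta)}\big).$$
Since $\eta\le2^{-8}$, we have $\eta^{-3k}e^{-k/(4\eta)}\le1/2$. Hence $p\ge\eta^{3k}/2$.

The procedure forms $K=\eta^{-4k}$ independent candidates, one after another. It tests each on $K$ fresh examples from its input, and retains a candidate with the fewest mistakes so far. This takes $K(k+K)\le\eta^{-9k}$ examples; any remaining input is ignored. The memory holds two candidates and a constant number of counters.

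The probability that no candidate is good is at most $\exp(-\eta^{-k}/2)\le\eta/8$. By Hoeffding's inequality, the probability that some test estimate is off by more than $\eta/4$ is at most
$$2K\exp(-K\eta^2/8)\le2\eta^{-4k}\exp(-\eta^{-2k}/8)\le\eta/8.$$
Outside these two events, the retained candidate has error at most $3\eta/4$. Its expected error is therefore at most $\eta$. □

PROOF OF THEOREM 1. All constants in this proof may depend on $\gamma$. Let
$$j=\left\lfloor\frac{\gamma\log(1/\epsilon)}{11k}\right\rfloor.$$

If $j<8$, then $\log(1/\epsilon)=O(k)$. In this case the learner of Theorem 2 reads $O(d/\epsilon)$ examples and uses $O(dk\log2k)$ registers and $O(\log(d/\epsilon))$ bits.

If $j\ge8$, run the exact Vote on the set of all examples, with the base procedure of Lemma 4, a fixed fallback, and
$$\sigma=\epsilon/2,\qquad\eta=2^{-j},\qquad n=\eta^{-9k},\qquad m=\left\lceil\frac{nT}{\eta\epsilon}\right\rceil.$$
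By Lemma 1, the expected error is at most $\epsilon$.

Since $j\ge\gamma\log(1/\epsilon)/(22k)$, the number of rounds is
$$T=\lceil8\log(2/\epsilon)/j\rceil=O(k).$$
The learner therefore uses $kT+2k=O(k^2)$ registers. It uses $O(kT)$ bits to describe the classifiers and $O(\log(k/\epsilon))$ bits for counters.

Finally, $n/\eta\le\eta^{-10k}$ and $k^2\le\eta^{-k}$, so the number of examples read is
$$mT\le\frac{2nT^2}{\eta\epsilon}=O\big(\eta^{-11k}/\epsilon\big)=O(\epsilon^{-1-\gamma}).\qquad\square$$

**6. Finite domains.** When $|X|=N$, a register can be replaced by $O(\log N)$ bits, and it is natural to count all memory in bits. A learner may then store a rounded average in place of the classifiers that form it. Let $\mathcal F\subseteq[-1,1]^X$ be the convex hull of $\mathcal H$. The next lemma bounds the number of rounded averages that are needed.

LEMMA 5. *Let $0<\theta\le1$, $J=\lceil\log\log4N\rceil$ and $\tau=\theta/(2J+2)$. There is a set $\mathcal N\subseteq\mathcal F$ such that every member of $\mathcal F$ is within $\theta$ of a member of $\mathcal N$ in the supremum norm, and*
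$$\log|\mathcal N|=O\big(d\tau^{-2}\log(N/\tau)\big).$$

This is a special case of an entropy bound of Rudelson and Vershynin [17]. For completeness, the Appendix gives their argument in the form we use.

PROOF OF THEOREM 3. We use the learner of Section 4 and change only the way in which $A_1$ stores its score. Recall that $A_1$ has $T=O(\log(1/\epsilon))$ rounds and that each of its classifiers $h_t$ lies in $\mathcal H$. Let $\theta=1/(2+2\log T)$, and take $\mathcal N$ from Lemma 5.

After round $t$, the memory holds a function $g_i\in\mathcal N$, said to be *at level* $i$, for each digit $i$ that equals one in the binary expansion of $t$. The score is $F_t=\sum_i2^ig_i$.

When $h_t$ arrives, we replace it by a nearest member of $\mathcal N$ and place it at level 0. As long as two functions share a level $i$, we replace them by a member of $\mathcal N$ nearest to their average and place it at level $i+1$. Every such average lies in $\mathcal F$. Hence the rounding that creates a function at level $i$ changes the score by at most $2^i\theta$.

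In the first $t$ rounds, $\lfloor t/2^i\rfloor$ functions are created at level $i$. So (1) holds with
$$\Delta_t=\theta\sum_{i\ge0}2^i\lfloor t/2^i\rfloor,\qquad\Delta_T\le\theta T(1+\log T)=T/2.$$
Lemmas 1 and 2 therefore still apply. The output of $A_1(G)$ remains a $4$-vote of $\mathcal H_G$ with expected error at most $\zeta$, and $A_1$ reads the same number of examples. These are the only properties of $A_1$ used in the error and sample bounds of Section 4.

Since $1/\tau=O(\lambda^2)$, a member of $\mathcal N$ takes $O(d\lambda^5\log N)$ bits. Each call to $A_1$ holds $O(\lambda)$ of them, and there are $O(\ell)=O(\lambda)$ calls. The $O(d\ell^2)$ stored examples and the counters also fit within the stated bound. □

The following lower bound shows that the leading term is the right one. It is the standard argument based on mistake trees; compare [7].

PROPOSITION 1. *For $1\le d\le N/2$, there is a class of VC dimension $d$ on $N$ points for which every learner without registers needs $\Omega(d\log(N/d))$ bits to reach accuracy $1/4$, however many examples it reads.*

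PROOF. Let $r=\lfloor\log(N/d+1)\rfloor$, and take $d$ disjoint chains of $2^r-1$ points each. A concept is a threshold function on each chain and equals $-1$ elsewhere. This class has VC dimension $d$.

Choose the thresholds independently and uniformly. Let $D$ be uniform on the $dr$ labeled points visited by binary searches for them. Each label met in a search is a fair coin given the preceding ones. So, by Hoeffding's inequality, any fixed classifier has error at most $1/4$ with probability at most $e^{-dr/8}$.

A learner with $b$ bits has at most $2^b$ possible outputs. For every $D$, one of them must have error at most $1/4$. Hence $2^be^{-dr/8}\ge1$. □

**7. Discussion.** Theorem 1 shows that bounded storage and polynomial sample size are compatible for every VC class. The size of the compression scheme has moved out of the exponent of the sample size, at the price of squaring the storage. The theorem uses the scheme as a black box. If the sample compression conjecture $k=O(d)$ holds, the bound becomes $O(d^2\log2d)$ registers.

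It is essential that the output may lie outside $\mathcal H$. Suppose that a learner always outputs a member of $\mathcal H$, and run it on the uniform distribution over a sample of size $r$, with $\epsilon<1/r$. Some final memory state must then describe a concept consistent with the sample. The learner thus yields a proper compression scheme for samples of size $r$, with a finite amount of side information. Hanneke and Shaeiri [12] construct classes for which any such scheme keeps $2^{\Omega(d)}$ examples, on samples whose size depends only on $d$. Predicting with an average, in place of a single concept, therefore saves exponentially in storage.

On finite domains, Theorem 3 is optimal in sample size up to a constant [6]. By Proposition 1, its memory is optimal in the worst case up to a power of $\log\log N$ whenever $d\le N^{1-c}$, for a fixed $c>0$, and $1/\epsilon$ is polynomial in $N$. In that range the memory bound of ordinary boosting can be as large as $d\log^2N$.

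We have stated the results for expected error. To obtain confidence $1-\delta$, one can run a learner $O(\log(1/\delta))$ times in succession with a proportionally smaller $\epsilon$, test each output on fresh examples, and keep the best so far. This doubles the storage and adds a few counters.

Our bounds concern the information carried from one example to the next. We make no claim about the time or workspace needed to evaluate $\rho$ or to find a nearest member of $\mathcal N$.

**8. Future research.** Two quantitative questions remain. First, we do not achieve storage independent of $\epsilon$ and sample size $O(d/\epsilon)$ at the same time. The number of registers in Theorem 1 grows as $\gamma$ tends to zero, and we do not know whether this is necessary.

Second, the bound $O(d^4)$ is probably not the best possible. One factor of $k$ comes from searching for all the examples of a compression set at once. A method that finds them a few at a time might bring the storage down to the size of the scheme itself.

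## APPENDIX: PROOF OF LEMMA 5

Call a subset of $\mathcal F$ *separated* if any two of its members are more than $\theta$ apart in the supremum norm. A maximal separated set can serve as $\mathcal N$, so it suffices to bound the size of a finite separated set $\mathcal G$.

Let $A\subseteq X$ and $a:A\to\tau\mathbb Z$. Say that $\mathcal G$ *shatters* the pair $(A,a)$ if, for every $B\subseteq A$, some $g\in\mathcal G$ satisfies $g\ge a+\tau$ on $B$ and $g\le a$ on $A\setminus B$. Let $s(\mathcal G)$ be the number of shattered pairs, including the empty pair. We claim that, for nonempty $\mathcal G$,
$$s(\mathcal G)\ge|\mathcal G|^{1/2}.\tag{5}$$

We argue by induction, the case $|\mathcal G|=1$ being clear. Let $|\mathcal G|\ge2$, let $g$ be uniform on $\mathcal G$, and let $\nu(x)$ be a median of $g(x)$. At most one member of $\mathcal G$ is within $\theta/2$ of $\nu$ everywhere. So there are a point $x$ and a direction in which $g(x)$ deviates from $\nu(x)$ by more than $\theta/2$ with probability at least $1/(4N)$. By symmetry, assume that the direction is upward.

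Let $a_0<\dots<a_J$ be consecutive multiples of $\tau$ with $\nu(x)\le a_0<\nu(x)+\tau$, and put $q_i=\Pr[g(x)>a_i]$. Since $a_J<\nu(x)+\theta/2$,
$$q_0\le1/2,\qquad q_J\ge1/(4N)\ge2^{-2^J}.$$
Hence $q_{i+1}\ge q_i^2$ for some $i<J$. The sets
$$\mathcal G_-=\{g:g(x)\le a_i\},\qquad\mathcal G_+=\{g:g(x)>a_i+\tau\}$$
are nonempty and disjoint, and
$$|\mathcal G_-|^{1/2}+|\mathcal G_+|^{1/2}\ge\big(\sqrt{1-q_i}+q_i\big)|\mathcal G|^{1/2}\ge|\mathcal G|^{1/2}.$$

Any pair shattered by $\mathcal G_-$ or by $\mathcal G_+$ is shattered by $\mathcal G$. A pair shattered by both cannot involve $x$. Extending it by $a(x)=a_i$ gives a pair that is shattered by $\mathcal G$ and by neither part. Thus $s(\mathcal G)\ge s(\mathcal G_-)+s(\mathcal G_+)$, and (5) follows.

Now suppose that $(A,a)$ is shattered, and let $\xi_x$, $x\in A$, be independent random signs. For every choice of signs, some $g\in\mathcal F$ satisfies $\xi_x(g(x)-a(x)-\tau/2)\ge\tau/2$ throughout $A$. Therefore
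$$\frac{\tau|A|}2\le\mathrm E\left[\sup_{g\in\mathcal F}\sum_{x\in A}\xi_xg(x)\right]=\mathrm E\left[\sup_{h\in\mathcal H}\sum_{x\in A}\xi_xh(x)\right]=O\big(\sqrt{d|A|}\big),$$
where the last step is the standard bound on Rademacher averages of a VC class [5]. So $|A|\le v$ for some integer $v=O(d/\tau^2)$.

Each value of $a$ lies in $[-1,1]$, and so has at most $3/\tau$ possibilities. It follows that $s(\mathcal G)\le(1+3N/\tau)^v$. Together with (5), this proves the lemma. □
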